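\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4wide}

\def\PF{\noindent{\em Proof:} }
\def\QED{\mbox{}\hspace*{\fill}{$\Box$}\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{corol}[thm]{Corollary}
\newcommand{\tar}{\leftrightarrow}
\newcommand{\TAR}{\mathrm{TAR}}
\newcommand{\TJ}{\mathrm{TJ}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\runs}{\mathrm{runs}}

\begin{document}

\title{Independent Set Reconfiguration is PSPACE-complete\\ at Cliquewidth Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The problem {\em TAR-Reachability} asks whether one independent set of a graph can be turned into another by inserting and deleting single vertices, so that all sets on the way are independent and have at least $k$ vertices. Bonsma gave a polynomial time algorithm for cographs, which are the graphs of cliquewidth at most two. We show that this bound is best possible: the problem is PSPACE-complete for distance-hereditary graphs, which have cliquewidth at most three and rankwidth at most one. This remains true if the graphs are also required to be 3-colorable and of bounded bandwidth, and it holds for token jumping as well.

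For bipartite distance-hereditary graphs, we show that both problems are NP-complete. We also construct distance-hereditary graphs on $n$ vertices in which shortest reconfiguration sequences have length $2^{\Omega(n)}$, in contrast to the linear bound for cographs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In a reconfiguration problem, two solutions of a combinatorial problem are given, and one has to decide whether they are linked by a sequence of small changes that passes through solutions only. For independent sets, whose vertices are thought of as carrying {\em tokens}, three kinds of changes are standard. Under {\em token addition and removal (TAR)}, a step adds or removes one token, and the number of tokens must stay at least a given bound $k$. Under {\em token jumping (TJ)}, a step moves one token to an arbitrary vertex, and under {\em token sliding}, to a neighboring vertex. All three reachability problems are PSPACE-complete~\cite{HD05,IDH11,KMM12}. This paper is about the first two, which are essentially equivalent~\cite{KMM12}.

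TAR- and TJ-Reachability can be decided in polynomial time for even-hole-free graphs~\cite{KMM12,Bon16}, claw-free graphs~\cite{BKW14} and cographs~\cite{Bon16} (see also~\cite{BB14}). For bipartite graphs they are NP-complete~\cite{LM19}. Bonsma's algorithm for cographs uses dynamic programming over a cotree. Since cographs are the graphs of cliquewidth at most two~\cite{CO00}, he proposed it as a starting point for treating reconfiguration problems with graph decompositions, and asked about graphs of bounded modular width and cliquewidth.

For modular width the answer is positive: Belmonte et al.~\cite{BHLOO20} gave a fixed-parameter algorithm. For cliquewidth, Wrochna~\cite{Wro18} showed that the approach must fail at some point. He proved PSPACE-completeness for graphs whose bandwidth, and hence cliquewidth, is bounded by a large unspecified constant; see also~\cite{Zan15}. Recently, Abbas et al.~\cite{AHMS26} proved NP-hardness for graphs of treewidth four. These results do not locate the boundary for cliquewidth.

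The natural test case is the class of {\em distance-hereditary graphs}. These graphs have cliquewidth at most three~\cite{GR00}, and are exactly the graphs of rankwidth at most one~\cite{Oum05}. They are to split decomposition what cographs are to modular decomposition, namely the graphs that decompose completely~\cite{HM90}. To our knowledge, TAR- and TJ-Reachability were not even known to be NP-hard for this class.

\paragraph{New results and techniques}
We prove that TAR- and TJ-Reachability are PSPACE-complete for distance-hereditary graphs. So the complexity is now known for every fixed bound on the cliquewidth: polynomial up to two, and PSPACE-complete from three onwards. Our graphs are also 3-colorable and have bounded bandwidth, so for these two models the result strengthens Wrochna's theorem. We further show that the problems are NP-complete for bipartite distance-hereditary graphs, and that solution graphs of distance-hereditary graphs can have components of exponential diameter.

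The result may be unexpected, because parts of a distance-hereditary graph hardly see each other. Across a split, the edges form a complete bipartite graph. So for independence, all that one side needs to know about the other is a single bit: whether there is a token on its boundary. Wrochna's reduction, in contrast, passes a whole letter of a large alphabet across a cut. We start from the same problem as he does, word rewriting, but we pass the information through the {\em number} of tokens. This number is only bounded from below, so it seems that more tokens are always better; the algorithms for cographs and modular width exploit this monotonicity. Our main idea is a way to turn two lower bounds on the number of tokens into an {\em equality} test.

Section~\ref{sec:prelim} contains definitions, and Section~\ref{sec:outline} states the main theorem and explains its proof informally. The proof itself takes up Sections~\ref{sec:switch}--\ref{sec:summary}. Section~\ref{sec:classes} treats related graph classes, including the bipartite case, and Section~\ref{sec:diameter} treats the diameter. Open questions are collected in Section~\ref{sec:discussion}.

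\section{Preliminaries}
\label{sec:prelim}

\paragraph{Token addition and removal}
In a {\em weighted graph}, every vertex $v$ has a positive integer weight $w(v)$. An ordinary graph has all weights equal to one. We write $w(I)$ for the total weight of a set $I$, and $\alpha(G)$ for the largest weight of an independent set of $G$. A {\em $k$-TAR-sequence} is a sequence of independent sets of weight at least $k$, in which consecutive sets differ in at most one vertex. Its {\em length} is the number of steps. We write $A\tar_k B$ if such a sequence leads from $A$ to $B$. The solution graph $\TAR_k(G)$ has these sets as vertices and single changes as edges. Similarly, $\TJ_k(G)$ has the independent sets of size $k$ as vertices and token jumps as edges. The problems TAR-Reachability and TJ-Reachability always refer to ordinary graphs.

\begin{lem}[\cite{KMM12}]
\label{lem:TJ}
Two independent sets of size $k+1$ in an ordinary graph are linked by at most $\ell$ token jumps if and only if they are linked by a $k$-TAR-sequence of length at most $2\ell$.
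\end{lem}

The {\em blow-up} $G^*$ of a weighted graph $G$ is the ordinary graph with $w(v)$ pairwise nonadjacent copies of each vertex $v$, in which copies of distinct vertices are adjacent if and only if the vertices are. For $I\subseteq V(G)$, let $I^*$ be the set of all copies of vertices of $I$.

\begin{lem}
\label{lem:blowup}
For independent sets $A,B$ of a weighted graph $G$, we have $A\tar_k B$ in $G$ if and only if $A^*\tar_k B^*$ in $G^*$. A sequence in $G^*$ yields a sequence of the same length in $G$.
\end{lem}
\PF
A step in $G$ is imitated by adding or removing the copies of a vertex one at a time. Conversely, replace each set of a sequence in $G^*$ by the set of vertices of which it contains a copy. This set is independent, its weight is at least the size of the original set, and it changes by at most one vertex per step.
\QED

\paragraph{Graph classes}
A connected graph is {\em distance-hereditary} if all its induced paths are shortest paths. By a theorem of Bandelt and Mulder~\cite{BM86}, these are the graphs that can be built from one vertex by repeatedly adding a {\em pendant vertex}, a {\em true twin} (an adjacent copy of a vertex), or a {\em false twin} (a nonadjacent copy). A {\em block graph} is a connected graph in which every block is a clique. Block graphs are distance-hereditary, and hence so are their blow-ups, apart from that of a single vertex.

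A graph has {\em bandwidth} at most $M$ if its vertices can be numbered so that adjacent vertices have numbers at most $M$ apart. A {\em bucket arrangement} is a partition of the vertices into a sequence of buckets, such that every edge lies within one bucket or between consecutive buckets. If all buckets have size at most $s$, the bandwidth is at most $2s$.

\paragraph{Rewriting systems}
In this paper, a {\em rewriting system} is a finite alphabet with a finite set of {\em rules}. A rule is an unordered pair of words of length two, and allows an occurrence of either word to be replaced by the other. Two words are {\em equivalent} if they are linked by a sequence of such replacements.

\begin{thm}[\cite{Wro18}]
\label{thm:thue}
There is a fixed rewriting system for which it is PSPACE-complete to decide whether two given words of equal length are equivalent.
\end{thm}

\section{Example and Proof Outline}
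\label{sec:outline}

Our main result is the following.

\begin{thm}
\label{thm:main}
There is a constant $\beta$ such that TAR-Reachability and TJ-Reachability are PSPACE-complete for 3-colorable distance-hereditary graphs of bandwidth at most $\beta$.
\end{thm}

\paragraph{Example}
Consider a path $x_1x_2x_3x_4$ with weights $W,2W,2W,W$. It has two independent sets of weight $3W$. If the empty set is to be avoided, the way from one to the other is
\[
\{x_2,x_4\},\quad \{x_4\},\quad \{x_1,x_4\},\quad \{x_1\},\quad \{x_1,x_3\},
\]
with weights $3W,W,2W,W,3W$. Now attach $x_2$ to a vertex $p$ of some graph $H$ with much smaller weights. Choose the lower bound so that both low points can only be passed if $H$ holds enough weight. At the first low point $x_2$ has just been removed, so $p$ is unoccupied. At the second one, $p$ may be used. Thus the path acts as a switch that makes $p$ available, and operating it requires two separate tests: one of $\alpha(H-p)$ and one of $\alpha(H)$. If there are many such switches, then none of them can pass a low point while another is halfway.

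\paragraph{Proof outline}
By Lemma~\ref{lem:blowup}, it suffices to construct weighted block graphs with bounded weights. Section~\ref{sec:switch} turns the example into a general lemma. It allows us to forget about individual tokens, and to work with {\em switch systems}, in which each change is guarded by two lower bounds on an independence number.

In Section~\ref{sec:relays} we design a block graph whose independence number, up to constants, is $-\sigma$ on one side of a change and $+\sigma$ on the other, where $\sigma$ is a sum of {\em addresses} of nearby parts of the graph. The sign changes because the optimal independent set moves to the other vertices of a path. The two lower bounds then confine $\sigma$ to an interval, which may be a single point. Information is stored in triangles that contribute the same weight in either of two states, so that it does not disturb these tests. We describe this mechanism abstractly as a {\em relay}, and show that relays can rewrite words.

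\section{The Switch Lemma}
\label{sec:switch}

\begin{defi}
A {\em switch system} consists of a weighted graph $H$, called the {\em core}, an integer $R_0$, and a set $\Lambda$ of {\em switches}. Each switch $\lambda$ has its own {\em port} $p_\lambda\in V(H)$, an integer {\em bias} $f_\lambda$, and integer {\em thresholds} $t^0_\lambda,t^1_\lambda$.

A {\em setting} is a set $Y\subseteq\Lambda$, whose members are said to be {\em on}. Let $H_Y=H-\{p_\lambda\mid\lambda\notin Y\}$. The {\em value} of $Y$ is
\[
R(Y)=\alpha(H_Y)+\sum_{\lambda\in Y}f_\lambda-R_0 .
\]
For $\lambda\notin Y$, the settings $Y$ and $Y+\lambda=Y\cup\{\lambda\}$ are {\em adjacent} if $R(Y)\ge t^0_\lambda$ and $R(Y+\lambda)\ge t^1_\lambda$. Reachability between settings refers to this adjacency relation.
\end{defi}

Let $M$ be a positive integer and $W=20M^2$. We obtain a weighted graph $H^+$ from $H$ by adding, for each switch $\lambda$, a new path $x_1x_2x_3x_4$, called its {\em gadget}, and the edge $x_2p_\lambda$. The weights are
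\[
w(x_1)=W+f_\lambda-t^1_\lambda,\quad w(x_2)=2W+t^0_\lambda,\quad w(x_3)=2W+t^1_\lambda,\quad w(x_4)=W-t^0_\lambda .
\]
Set $k=(3|\Lambda|-2)W+R_0$. For each setting $Y$, fix a maximum weight independent set $C_Y$ of $H_Y$. Let $I_Y$ consist of $C_Y$, the pair $\{x_1,x_3\}$ of every switch in $Y$, and the pair $\{x_2,x_4\}$ of every other switch. These pairs have weight $3W+f_\lambda$ and $3W$, respectively. So $I_Y$ is an independent set with
\begin{equation}
\label{eq:IY}
w(I_Y)=k+2W+R(Y).
\end{equation}
It follows that, for $\lambda\notin Y$ and the vertices $x_2,x_3$ of its gadget,
\begin{equation}
\label{eq:low}
w(I_Y-x_2)=k+R(Y)-t^0_\lambda,\qquad w(I_{Y+\lambda}-x_3)=k+R(Y+\lambda)-t^1_\lambda .
\end{equation}

\begin{lem}
\label{lem:switch}
Let $Y_0$ and $Y_1$ be settings. Suppose that $H$ has bandwidth at most $M$, that all weights of $H$, biases and thresholds have absolute value at most $M$, and that $|R(Y)|\le M$ for $Y=Y_1$ and for every $Y$ reachable from $Y_0$.

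Then $I_{Y_0}$ and $I_{Y_1}$ have weight greater than $k$, and $I_{Y_0}\tar_k I_{Y_1}$ in $H^+$ if and only if $Y_1$ is reachable from $Y_0$. A $k$-TAR-sequence of length $\ell$ yields a walk of length at most $\ell$ from $Y_0$ to $Y_1$.
\end{lem}

\PF
The weights of $H^+$ are positive, and the first statement follows from~(\ref{eq:IY}).

Suppose that $Y$ and $Y+\lambda$ are adjacent. We show that $I_Y\tar_k I_{Y+\lambda}$. Write $C=C_Y$ and $C'=C_{Y+\lambda}$. First we transform $C$ into $C'$ within $H_{Y+\lambda}$, losing little weight. Number the vertices of $H$ according to the bandwidth bound. Let $D_j$ consist of the vertices of $C'$ with number at most $j$ and those of $C$ with number greater than $j+M$. Define $D'_j$ in the same way, with $C$ and $C'$ interchanged. Both sets are independent in $H_{Y+\lambda}$, and
\[
w(D_j)+w(D'_j)\ge w(C)+w(C')-2M^2 .
\]
Since $w(D'_j)\le w(C')$, we get $w(D_j)\ge w(C)-2M^2$. As $j$ increases, $D_j$ goes from $C$ to $C'$, each time by removing at most one vertex and then adding at most one. So the weight never drops below $w(C)-2M^2-M$.

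Now start from $I_Y$ and remove $x_2$ in the gadget of $\lambda$, which is allowed by~(\ref{eq:low}). Add $x_1$, which brings the weight to at least $k+W-2M$. Transform $C$ into $C'$ as above; this is allowed since $W\ge 2M^2+3M$. Remove $x_4$, which gives $I_{Y+\lambda}-x_3$ and is allowed by~(\ref{eq:low}). Finally add $x_3$.

\medskip
For the converse, call the intersection of an independent set with a gadget its {\em trace}. Under addition and removal of single vertices, the nonempty traces form the following path. We assign each a {\em deficit}, and give the empty trace deficit 3.
\[
\begin{array}{l|ccccccc}
\mbox{trace} & \{x_2\} & \{x_2,x_4\} & \{x_4\} & \{x_1,x_4\} & \{x_1\} & \{x_1,x_3\} & \{x_3\}\\
\hline
\mbox{deficit} & 1&0&2&1&2&0&1
\end{array}
\]
A trace of deficit $d$ has weight at most $(3-d)W+3M$. Say that an independent set $I$ of $H^+$ {\em conforms} to a setting $Y$ if every gadget of deficit 0 has the same trace in $I$ as in $I_Y$.

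\medskip\noindent
{\em Claim A:} If $Y$ is reachable from $Y_0$, $I$ conforms to $Y$, and $w(I)\ge k$, then the total deficit $d$ of $I$ is at most 2.

\medskip
Indeed, every port in $I$ that is missing from $H_Y$ belongs to a gadget of positive deficit. So $w(I\cap V(H))\le w(C_Y)+dM$. Every trace of $I_Y$ has weight at least $3W-M$. Comparing $I$ with $I_Y$ therefore gives $w(I)\le w(I_Y)-d(W-5M)$. For $d\ge3$, by~(\ref{eq:IY}) this is at most $k-W+16M<k$. This proves the claim.

Consider a $k$-TAR-sequence $J_0,\ldots,J_\ell$ from $I_{Y_0}$ to $I_{Y_1}$. Suppose that $J_i$ has total deficit 0 and conforms to a setting $Y$ that is reachable from $Y_0$; this is the case for $i=0$. If $J_\ell$ and all sets in between conform to $Y$, then $Y=Y_1$ and we are done. Otherwise, let $J_j$ be the first later set that does not conform to $Y$, because of the gadget of $\lambda$. Let $Y^-=Y\setminus\{\lambda\}$ and $Y^+=Y\cup\{\lambda\}$.

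Claim~A applies to $J_i,\ldots,J_{j-1}$. So the trace of $\lambda$ is never empty, and it moves along the above path from one trace of deficit 0 to the other. Whenever it is $\{x_1\}$ or $\{x_4\}$, all other gadgets have deficit 0, and so have the same trace as in $I_Y$. This has three consequences.
\begin{itemize}
\item Some set has trace $\{x_4\}$ and differs from the previous or next set only in $x_2$. This set does not contain $p_\lambda$, so its part in $H$ lies in $H_{Y^-}$. Its weight is thus at most $w(I_{Y^-}-x_2)$, and~(\ref{eq:low}) gives $R(Y^-)\ge t^0_\lambda$.
\item Some set has trace $\{x_1\}$. Its part in $H$ lies in $H_{Y^+}$, so its weight is at most $w(I_{Y^+}-x_3)$, and~(\ref{eq:low}) gives $R(Y^+)\ge t^1_\lambda$.
\item In $J_{j-1}$ the trace of $\lambda$ has deficit 2. So $J_j$ has total deficit 0, and conforms to the setting obtained from $Y$ by changing $\lambda$.
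\end{itemize}
By the first two points, this new setting is adjacent to $Y$. By the third, we can repeat the argument from $J_j$. This produces the required walk.
\QED

\section{Relays}
\label{sec:relays}

\begin{defi}
A {\em relay} is a sequence of disjoint sets $\Gamma_1,\ldots,\Gamma_m$, called {\em groups}, whose elements are called {\em pieces}. Every piece $\pi$ has an {\em address} $a(\pi)$ and one or two {\em legs}. Each group has one {\em idle} piece, with address 0; all other addresses are positive integers. Every leg $\lambda$ has two integer {\em bounds} $\lo_\lambda$ and $\hi_\lambda$.

In a {\em state}, one piece of each group is {\em active}, and every other piece {\em rests} on one of its legs. A state is {\em idle} if all its active pieces are idle.
\end{defi}

Fix a state and an index $j$. The {\em window} of $j$ is the largest interval of indices containing $j$ in which every group other than $\Gamma_j$ has a non-idle active piece. Let $\sigma_j$ be the total address of the active pieces outside $\Gamma_j$. Let $\tau_j$ be the total address of those among them that lie in the window. Then $0\le\tau_j\le\sigma_j$, and $\tau_j=\sigma_j$ holds exactly if the window covers all non-idle active pieces. A leg $\lambda$ of a piece in $\Gamma_j$ is {\em open} if
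\begin{equation}
\label{eq:open}
\sigma_j\le \hi_\lambda\qquad\mbox{and}\qquad 2\tau_j-\sigma_j\ge \lo_\lambda .
\end{equation}
In an {\em exchange}, the active piece of some group goes to rest on an open leg, and another piece of that group, which was resting on an open leg, becomes active. Condition~(\ref{eq:open}) does not involve $\Gamma_j$ itself, so exchanges are reversible.

\subsection{Rewriting Words with a Relay}
\label{ssec:words}

Fix a rewriting system with letters $1,\ldots,q$ and rules numbered $1,\ldots,r$. Let
\[
Q=(q+1)^2,\qquad \Theta=2rQ,\qquad N=3\Theta,\qquad s_\rho=(r+\rho)Q\quad(1\le\rho\le r).
\]
Note that $s_\rho\le\Theta$. For words of length $n\ge2$, we use the groups
\[
X_1,\,K_1,\,L_1,\,X_2,\,K_2,\,L_2,\,\ldots,\,X_{n-1},\,K_{n-1},\,L_{n-1},\,X_n
\]
in this order. Besides its idle piece, each group contains the following pieces.
\begin{itemize}
\item $X_i$ has a {\em cell} $(i,c)$ for every letter $c$. Its address is $c$ if $i$ is even, and $(q+1)c$ if $i$ is odd. Let $\val_i(cd)$ be the total address of $(i,c)$ and $(i+1,d)$. This number is less than $Q$, and its two digits in base $q+1$ are $c$ and $d$, in an order determined by $i$.
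\item $K_i$ has a {\em compensator} $(i,\rho,cd)$ for every rule $\rho$ and each word $cd$ of that rule. Its address is $s_\rho-\val_i(cd)$, which lies strictly between $rQ$ and $\Theta$.
\item $L_i$ has a {\em lock} $(i,\rho)$ for every rule $\rho$. Its address is $\Theta+1$.
\end{itemize}
Every cell has two legs: a {\em marked} leg with bounds $(\lo,\hi)=(-N,\Theta)$, and an {\em unmarked} leg with bounds $(\Theta+1,N)$. The lock $(i,\rho)$ has one leg, with bounds $(s_\rho,s_\rho)$. Every other piece has one leg, with bounds $(-N,N)$, which is open whenever $\sigma_j\le N$.

\begin{lem}
\label{lem:tests}
In every state of this relay:
\begin{enumerate}
\item If a marked leg is open, then no lock is active.
\item If an unmarked leg is open, then some lock is active.
\item The leg of the lock $(i,\rho)$ is open if and only if, for some word $cd$ of rule $\rho$, the non-idle active pieces outside $L_i$ are exactly $(i,c)$, $(i+1,d)$ and $(i,\rho,cd)$.
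\end{enumerate}
\end{lem}

\PF
We write $\sigma$ and $\tau$ for the two sums that belong to the group in question. The first statement holds because a lock has address greater than $\Theta$. If no lock is active, the window of $X_i$ contains no other group than $K_i$. Then $2\tau-\sigma\le\tau<\Theta$, which proves the second statement.

Since $\tau\le\sigma$, the leg of $(i,\rho)$ is open if and only if $\tau=\sigma=s_\rho$. This holds for the listed pieces, because $X_i,K_i,L_i,X_{i+1}$ are consecutive groups.

Conversely, suppose that $\tau=\sigma=s_\rho$. As $s_\rho\le\Theta$, no lock outside $L_i$ is active. So the window of $L_i$ lies within $X_i,K_i,L_i,X_{i+1},K_{i+1}$, and it covers all non-idle active pieces. The active cells have some total address $v<Q$. Since $Q\le s_\rho\le 2rQ$, exactly one compensator is active, say $(i',\rho',cd)$. Then
\[
v-\val_{i'}(cd)=s_\rho-s_{\rho'} .
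\]
The left side has absolute value less than $Q$, and the right side is a multiple of $Q$. So $\rho'=\rho$ and $v=\val_{i'}(cd)$. In particular both digits of $v$ are nonzero, so both $X_i$ and $X_{i+1}$ have an active cell. The window thus reaches $X_i$, which means that $K_i$ has a non-idle active piece. Hence $i'=i$, and the digits of $v$ show that the active cells are $(i,c)$ and $(i+1,d)$.
\QED

For a word $y=y_1\cdots y_n$, let $Z_y$ be the idle state in which the cells $(i,y_i)$ rest on their marked legs, and all other cells on their unmarked legs.

\begin{lem}
\label{lem:words}
Words $y,y'$ of length $n$ are equivalent if and only if $Z_y$ and $Z_{y'}$ are linked by exchanges. A sequence of $\ell$ exchanges yields a rewriting sequence of length at most $\ell$.
\end{lem}

\PF
Suppose that $y'$ arises from $y$ by using rule $\rho$ to replace $cd$ by $c'd'$ at positions $i,i+1$. Starting from $Z_y$, proceed as follows.
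\begin{enumerate}
\item Activate $(i,c)$, $(i+1,d)$ and $(i,\rho,cd)$ in place of idle pieces. The total address stays at most $\Theta$, so the legs involved are open.
\item Activate the lock $(i,\rho)$, which is possible by Lemma~\ref{lem:tests}.
\item Exchange $(i,c)$ for $(i,c')$ if $c\ne c'$, and $(i+1,d)$ for $(i+1,d')$ if $d\ne d'$, using unmarked legs only. These are open, since $\Theta+1\le\tau=\sigma\le N$. Then exchange the compensator for $(i,\rho,c'd')$.
\item Exchange the lock for the idle piece, again by Lemma~\ref{lem:tests}. Do the same with the compensator, and then with the two cells, which go to rest on their marked legs.
\end{enumerate}
The resulting state is $Z_{y'}$.

For the converse, let the {\em content} of a state be the set of cells that are active or rest on their marked leg. The content of $Z_y$ is $\{(i,y_i)\mid 1\le i\le n\}$, which we identify with $y$. Consider a sequence of exchanges from $Z_y$ to $Z_{y'}$. By Lemma~\ref{lem:tests}, a lock can only take part in an exchange if no lock of another group is active, and two locks of one group never have open legs simultaneously. So the sequence alternates between periods without an active lock, and periods during which one fixed lock is the only active one.

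In a period of the first kind, unmarked legs are closed, so the content does not change. Nor does it change when a lock is exchanged. In a period of the second kind, with lock $(i,\rho)$, marked legs are closed. So the set $F$ of cells that rest on marked legs does not change. By Lemma~\ref{lem:tests}, the contents at the beginning and at the end of this period are the disjoint unions
\[
F\cup\{(i,c),(i+1,d)\}\qquad\mbox{and}\qquad F\cup\{(i,c'),(i+1,d')\},
\]
where $cd$ and $c'd'$ are words of rule $\rho$. If the former is a word, then the latter is the same word or arises from it by one application of $\rho$. The lemma follows by induction over the periods.
\QED

\subsection{From Relays to Switch Systems}
\label{ssec:realize}

\begin{lem}
\label{lem:relay}
Consider a relay with $m$ groups of at most $g$ pieces each, in which all addresses and bounds have absolute value at most $N\ge1$. In polynomial time one can construct a switch system, and for any given idle state $Z$ a setting $Y_Z$, such that:
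\begin{enumerate}
\item The core is a block graph whose blocks have at most three vertices. It has a bucket arrangement with $m$ buckets of size $O(g)$.
\item All weights, biases and thresholds, and the values of all settings reachable from some $Y_Z$, have absolute value at most $24N$.
\item Idle states $Z,Z'$ are linked by exchanges if and only if $Y_{Z'}$ is reachable from $Y_Z$. A walk of length $\ell$ yields a sequence of at most $\ell$ exchanges.
\end{enumerate}
\end{lem}

\PF
We first allow large blocks, and remove them at the end.

\medskip\noindent
{\em Construction.}
Take a path $e_0,b_1,e_1,b_2,\ldots,b_m,e_m$. Add a vertex $z_\pi$ for every piece $\pi$, and a vertex $p_\lambda$ for every leg $\lambda$. For each $j$, turn $\{b_j\}\cup\{z_\pi\mid\pi\in\Gamma_j\}$ into a clique. For each piece $\pi$, turn $z_\pi$ and the vertices of its legs into a clique. This gives a block graph $H$.

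Let $u(\pi)=-4N$ if $\pi$ is idle, and $u(\pi)=a(\pi)$ otherwise. Let $h(\pi)=7N-u(\pi)$, so that $6N\le h(\pi)\le 11N$. The weights are
\[
w(e_j)=12N,\qquad w(b_j)=24N,\qquad w(z_\pi)=12N-a(\pi)-u(\pi),\qquad w(p_\lambda)=18N .
\]
Note that $10N\le w(z_\pi)\le16N$. The switches are the legs. A leg $\lambda$ of $\pi$ has port $p_\lambda$, and
\[
f_\lambda=h(\pi)-18N,\qquad t^0_\lambda=-a(\pi)-\hi_\lambda,\qquad t^1_\lambda=-5N+\lo_\lambda .
\]
Thus $f_\lambda\le-7N$, $t^0_\lambda\ge-2N$ and $t^1_\lambda\ge-6N$. Finally, $R_0=12N(m+1)+5Nm+\sum_\pi h(\pi)$.

Call a setting {\em simple} if no piece has two legs on. Let $S_j$ be the set of pieces of $\Gamma_j$ with no leg on; we call these pieces active. A simple setting is {\em full} if $|S_j|=1$ for all $j$. It is {\em short at $j$} if $S_j=\emptyset$ and $|S_i|=1$ for all $i\neq j$. Full settings correspond to states: the legs that are on are those on which pieces rest. This defines $Y_Z$. The quantities $\sigma_j$ and $\tau_j$ also make sense for a setting that is short at $j$.

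\medskip\noindent
{\em Values.}
Ports are simplicial and heavier than the vertices $z_\pi$. So an optimal independent set of $H_Y$ contains one port for each piece with a leg on. It remains to choose the set $X$ of indices $j$ for which $b_j$ is used. Let $\runs(X)$ be the number of maximal intervals of $X$. Then $m+1-|X|-\runs(X)$ vertices $e_j$ can be used, and for each $j\notin X$, one vertex $z_\pi$ with $\pi\in S_j$. For a simple setting $Y$ this gives
\begin{equation}
\label{eq:value}
R(Y)=\max_{X\subseteq\{1,\ldots,m\}}\Big(-12N\cdot\runs(X)+\sum_{j\in X}U_j+\sum_{j\notin X}V_j\Big),
\end{equation}
where
\[
U_j=7N-\sum_{\pi\in S_j}h(\pi),\qquad V_j=\max_{\pi\in S_j}w(z_\pi)-5N-\sum_{\pi\in S_j}h(\pi),
\]
and an empty maximum is 0. We only need three cases:
\[
\begin{array}{c|ccc}
 & S_j=\emptyset & S_j=\{\pi\} & |S_j|=2\\
\hline
U_j & 7N & u(\pi) & \le-5N\\
V_j & -5N & -a(\pi) & \le-5N
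\end{array}
\]
Consider a full or short setting whose active pieces have total address $\sigma\le2N$. In~(\ref{eq:value}), putting the index of a non-idle active piece $\pi$ into $X$ gains $2a(\pi)$, so all such gains add up to at most $4N$. The index of an idle active piece loses $4N$, and every run loses $12N$. For a full setting, $X=\emptyset$ is therefore optimal, and
\begin{equation}
\label{eq:full}
R(Y)=-\sigma .
\end{equation}
Now let the setting be short at $j$. Both $X=\emptyset$ and $X=\{j\}$ give $-5N-\sigma$. A set $X$ can only do better if it is a single interval that contains $j$ and no index of an idle active piece. The best such interval is the window of $j$. Hence
\begin{equation}
\label{eq:short}
R(Y)=-5N+2\tau_j-\sigma_j .
\end{equation}

\medskip\noindent
{\em Adjacency.}
Call a setting {\em regular} if it is full and its active pieces have total address at most $2N$, or if it is short and this total is at most $N$. Consider settings $Y$ and $Y+\lambda$, where $\lambda\notin Y$ is a leg of $\pi\in\Gamma_j$, and suppose that one of them is regular.

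\medskip\noindent
{\em Claim B:} $Y$ and $Y+\lambda$ are adjacent if and only if $Y$ is full, $\pi$ is active in $Y$, and $\lambda$ is open. In that case both settings are regular.

\medskip
First suppose that $Y$ is regular. If it is short, then $R(Y)\le-4N<t^0_\lambda$ by~(\ref{eq:short}). If it is full and $\pi$ is not active, then making a second port of $\pi$ available does not change the independence number. So $R(Y+\lambda)=R(Y)+f_\lambda\le-7N<t^1_\lambda$. In the remaining case, $Y$ is full and $Y+\lambda$ is short at $j$. By~(\ref{eq:full}) and~(\ref{eq:short}), the two conditions for adjacency read
\[
-\sigma_j-a(\pi)\ge-a(\pi)-\hi_\lambda\qquad\mbox{and}\qquad -5N+2\tau_j-\sigma_j\ge-5N+\lo_\lambda .
\]
This is precisely~(\ref{eq:open}). It implies $\sigma_j\le N$, so $Y+\lambda$ is then regular.

Next suppose that $Y+\lambda$ is regular. Then $Y$ is simple and $\pi$ is active in $Y$. If $Y+\lambda$ is short at $j$, then $Y$ is full with total address at most $2N$, and the previous paragraph applies. Otherwise, $|S_j|=2$ in $Y$, so group $j$ contributes at most $-5N$ to~(\ref{eq:value}). There is at most one group without an active piece, and it contributes $-5N$ if we charge it for the run that contains it, if any. The other groups contribute at most their total address, which is at most $2N$. So $R(Y)\le-3N<t^0_\lambda$. This proves Claim~B.

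The setting $Y_Z$ of an idle state is regular. By Claim~B, every walk from it visits only regular settings, alternately full and short. Two steps from a full setting either return to it or perform an exchange, and every exchange arises in this way. This proves the third property. The second follows from the construction, (\ref{eq:full}) and~(\ref{eq:short}).

\medskip\noindent
{\em Splitting the large blocks.}
Let $K$ be a block with at least four vertices, and partition it into $K'$ and $K''$ with $|K'|=2$. Delete the edges between $K'$ and $K''$. Add adjacent vertices $v'$ and $v''$ of weight $24N$, and join $v'$ to all of $K'$, and $v''$ to all of $K''$. The result is a block graph, in which $K$ is replaced by blocks of sizes $3$, $2$ and $|K|-1$.

This raises $\alpha(H_Y)$ by exactly $24N$, for every $Y$. Indeed, an old independent set misses $K'$ or $K''$, so $v'$ or $v''$ can be added to it. Conversely, a new independent set becomes an old one after deleting at most one vertex: $v'$ or $v''$ if one of these is present, and otherwise its vertex in $K'$, if any. No vertex weighs more than $24N$. So if we raise $R_0$ by $24N$, all values stay the same.

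We repeat this until all blocks have at most three vertices, which takes at most $g$ splits per group. Let bucket $j$ contain $b_j$, $e_j$, and all other vertices created for $\Gamma_j$, and put $e_0$ in bucket~1. This proves the first property.
\QED

\section{Reduction Summary and Main Theorem}
\label{sec:summary}

\begin{propo}
\label{propo:reduction}
For every rewriting system there are a constant $\beta$ and a polynomial time algorithm with the following property. Given words $y,y'$ of length $n\ge2$, it constructs a 3-colorable distance-hereditary graph $G$ with at most $\beta n$ vertices and bandwidth at most $\beta$, an integer $k$, and independent sets $A,B$ of size $k+1$, such that $A\tar_kB$ if and only if $y$ and $y'$ are equivalent. A $k$-TAR-sequence of length $\ell$ from $A$ to $B$ yields a rewriting sequence of length at most $\ell+2\beta n$.
\end{propo}

\PF
Build the relay of Section~\ref{ssec:words}. It has $3n-2$ groups. The size of the groups and the bound $N$ depend only on the rewriting system. Lemma~\ref{lem:relay} turns it into a switch system with settings $Y_0$ and $Y_1$ for the states $Z_y$ and $Z_{y'}$. These satisfy the hypotheses of Lemma~\ref{lem:switch} for a constant $M$. We obtain a weighted graph $H^+$, a bound $k$, and sets $I_{Y_0}$ and $I_{Y_1}$. The two sets can be computed in polynomial time, since the core is a block graph. Let $G$ be the blow-up of $H^+$. The sets $I^*_{Y_0}$ and $I^*_{Y_1}$ have more than $k$ vertices. Let $A$ and $B$ be arbitrary subsets of them of size $k+1$.

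Like the core, $H^+$ is a block graph with blocks of size at most three. So $G$ is distance-hereditary and 3-colorable. Put every gadget in the bucket of its port, and every copy of a vertex in the bucket of that vertex. As all weights are bounded by a constant, this is a bucket arrangement of $G$ with $3n-2$ buckets of constant size.

Clearly $A\tar_kI^*_{Y_0}$ and $B\tar_kI^*_{Y_1}$, each in at most $|V(G)|$ steps. The equivalence and the bound on the length now follow from Lemmas~\ref{lem:blowup}, \ref{lem:switch}, \ref{lem:relay} and~\ref{lem:words}, in this order.
\QED

\noindent
{\em Proof of Theorem~\ref{thm:main}:}
Both problems can be solved nondeterministically in polynomial space, so they lie in PSPACE by Savitch's theorem. Applying Proposition~\ref{propo:reduction} to the system of Theorem~\ref{thm:thue} shows that TAR-Reachability is PSPACE-hard for the stated graphs. Since $|A|=|B|=k+1$, Lemma~\ref{lem:TJ} gives the same for TJ-Reachability.
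\QED

\section{Graph Classes}
\label{sec:classes}

Distance-hereditary graphs have cliquewidth at most three~\cite{GR00} and rankwidth at most one~\cite{Oum05}. Together with the algorithm for cographs~\cite{Bon16}, Theorem~\ref{thm:main} therefore settles all fixed values of both parameters.

\begin{corol}
For graphs of cliquewidth at most $c$, TAR- and TJ-Reachability can be solved in polynomial time if $c\le2$, and are PSPACE-complete if $c\ge3$. For graphs of rankwidth at most $c$, they are PSPACE-complete for every $c\ge1$.
\end{corol}

By known inclusions~\cite{BLS99}, the problems are also PSPACE-complete for circle graphs, parity graphs and weakly chordal graphs.

Theorem~\ref{thm:main} uses triangles. We now determine the complexity without them. A triangle-free distance-hereditary graph is bipartite, since it has no induced cycle of length five or more.

\begin{thm}
\label{thm:bip}
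TAR- and TJ-Reachability are NP-complete for bipartite distance-hereditary graphs, and even for blow-ups of trees.
\end{thm}

\PF
Both problems lie in NP for all bipartite graphs, by Lokshtanov and Mouawad~\cite{LM19}. Like them, we derive hardness from a layout problem.

Let $T$ be a tree with positive integer edge weights $\omega(e)$, given in unary. For $X\subseteq V(T)$, let $\cut(X)$ be the total weight of the edges with exactly one end in $X$. Monien and Sudborough~\cite{MS88} proved that it is NP-complete to decide, given $T$ and $\kappa$, whether $V(T)$ has an ordering in which every initial segment $X$ satisfies $\cut(X)\le\kappa$. Let $D$ be the total edge weight. We may assume that $0\le\kappa\le D$.

Obtain $H$ by subdividing every edge $e$ of $T$ with a vertex of weight $2\omega(e)$. Give $v\in V(T)$ the weight $D+\cut(\{v\})$. The heaviest independent set of $H$ that meets $V(T)$ exactly in $X$ has weight $D|X|+2D-\cut(X)$. For each $v\in V(T)$, introduce a switch with port $v$, bias $-D$, and both thresholds equal to $-\kappa$. With $R_0=2D$, we get
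\[
R(Y)=\max_{X\subseteq Y}\big(-\cut(X)-D\,|Y\setminus X|\big)=-\cut(Y).
\]
So $V(T)$ is reachable from $\emptyset$ if and only if these sets are linked by single insertions and deletions through sets of cut at most $\kappa$. An ordering as above gives such a sequence.

For the converse we use the uncrossing argument of Bienstock and Seymour~\cite{BS91}. Consider the sequences $\emptyset=X_0,\ldots,X_\ell=V(T)$ of a fixed length with $|X_i\setminus X_{i-1}|\le1$ and $\cut(X_i)\le\kappa$ for all $i$. Choose one that minimizes $\sum_i\cut(X_i)$, and subject to that $\sum_i|X_i|$. Suppose that $X_{i-1}\not\subseteq X_i$, so that $1<i<\ell$. If $\cut(X_{i-1}\cup X_i)<\cut(X_i)$, replace $X_i$ by this union. Otherwise submodularity gives $\cut(X_{i-1}\cap X_i)\le\cut(X_{i-1})$, and we replace $X_{i-1}$ by this intersection. Either way we get a better sequence of the same kind, a contradiction. So the sequence is increasing, and defines a suitable ordering.

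Now apply Lemma~\ref{lem:switch} with $M=\max\{|V(H)|,2D\}$. The graph $H^+$ is a tree with polynomially bounded weights. Take its blow-up, and shrink the two independent sets to size $k+1$ as in Proposition~\ref{propo:reduction}. Lemmas~\ref{lem:blowup} and~\ref{lem:TJ} complete the proof.
\QED

Token sliding, in contrast, is polynomial for bipartite distance-hereditary graphs~\cite{FHOU15}. Theorems~\ref{thm:main} and~\ref{thm:bip} also complete the picture for the classes generated by some of the three operations of Bandelt and Mulder. A single operation gives a subclass of the first or second row below.

\begin{center}
\begin{tabular}{lll}
Operations & Graphs & TAR- and TJ-Reachability\\
\hline
true twins, false twins & cographs & polynomial~\cite{Bon16}\\
pendant vertices, true twins & all are chordal & polynomial~\cite{KMM12,Bon16}\\
pendant vertices, false twins & bipartite distance-hereditary & NP-complete\\
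all three & distance-hereditary & PSPACE-complete
\end{tabular}
\end{center}

\section{An Exponential Lower Bound on the Diameter of the Solution Graph}
\label{sec:diameter}

For a cograph $G$ on $n$ vertices, every component of $\TAR_k(G)$ has diameter at most $4n-2k$~\cite{Bon16}. At cliquewidth three, the trivial bound $2^n$ is already correct up to a constant factor in the exponent.

\begin{thm}
There are $\varepsilon>0$ and infinitely many 3-colorable distance-hereditary graphs $G$ of bounded bandwidth such that, for some $k$, both $\TAR_k(G)$ and $\TJ_{k+1}(G)$ have a component of diameter at least $2^{\varepsilon|V(G)|}$.
\end{thm}

\PF
Take the alphabet $\{\#,0,1,\mathsf c,\mathsf r\}$ and the following rules, which we orient for the moment:
\[
\mathsf c1\to0\mathsf c,\qquad \mathsf c0\to\mathsf r1,\qquad 0\mathsf r\to\mathsf r0,\qquad \#\mathsf r\to\#\mathsf c .
\]
They implement a binary counter with the least significant digit on the left. The letter $\mathsf c$ propagates a carry, and $\mathsf r$ returns to the left end. Starting from $y=\#\mathsf c0^n$, the counter takes all $2^n$ values and stops at $y'=\#0^n\mathsf c$.

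Every word equivalent to $y$ contains exactly one letter from $\{\mathsf c,\mathsf r\}$, so it has at most one successor under the oriented rules. The word $y'$ has none. Hence the words equivalent to $y'$ form a tree directed towards $y'$, and even with unoriented rules, at least $2^n$ steps are needed to get from $y$ to $y'$.

Proposition~\ref{propo:reduction} gives a graph on $O(n)$ vertices with two independent sets of size $k+1$ whose distance in $\TAR_k(G)$ is finite and at least $2^n-O(n)$. By Lemma~\ref{lem:TJ}, their distance in $\TJ_{k+1}(G)$ is finite and at least half of that.
\QED

\section{Discussion}
\label{sec:discussion}

The algorithms of~\cite{Bon16,BHLOO20} show that TAR-Reachability can be solved along a modular decomposition. Theorem~\ref{thm:main} shows that, unless P${}={}$PSPACE, nothing similar holds for split decompositions, even if the graph decomposes completely and has bounded degree. The proof also shows that the weighted version of the problem is PSPACE-complete for graphs whose blocks are edges and triangles, with bounded weights. For trees with weights given in unary, it is NP-complete by Theorem~\ref{thm:bip}.

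Our constant $\beta$ is large, and blow-ups contain large complete bipartite subgraphs. So our results do not lower the treewidth at which the unweighted problem is known to be hard~\cite{AHMS26}. They also say nothing about token sliding, since our independent sets need not be maximum.

We end with three questions. Are TAR- and TJ-Reachability tractable for graphs of linear cliquewidth three, or of linear rankwidth one? Are they tractable for distance-hereditary graphs if $\alpha(G)-k$ is bounded by a constant? Finally, the proof of Theorem~\ref{thm:bip} needs large weights: what is the complexity for bipartite distance-hereditary graphs of bounded degree?

\end{document}
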